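# Packing Cubes into a Ball with Optimal Worst-Case Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Gurunathan, Juneja, Keldenich, Kleist and Scheffer proved that squares of total area at most $8/5$ always fit into the unit disk, and that two equal squares form the worst case. We solve the corresponding problem in space. Cubes of total volume at most $4\sqrt6/9$ always fit into the unit ball, and this bound is tight even if rotations are allowed. The critical density is therefore $\sqrt6/(3\pi)\approx0.260$. The proof needs no computer: a merging step leaves at most 25 cubes in each half of the ball, and Hölder's inequality verifies their placement. We also show that dimension three is the last one in which two equal cubes are the worst case. For all large $d$, the critical volume lies between $0.199$ and $0.305$ times the volume of the inscribed cube.

## 1 Introduction

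Deciding whether given objects fit into a container is hard, whereas adding up their volumes is easy. It is thus useful to know how much volume can always be packed. Let $V_d$ be the supremum of all $V$ such that every finite set of $d$-dimensional cubes of total volume at most $V$ can be packed into the unit ball. Cubes may be rotated, and their interiors must be disjoint.

Fekete et al. [1] proved $V_2=8/5$ with the help of interval arithmetic, and named three and higher dimensions as a direction for further research. Our main result is the tight bound in space.

**Theorem 1.** *Cubes of total volume at most $4\sqrt6/9$ can always be packed, axis-parallel, into the three-dimensional unit ball. Two equal cubes of any larger total volume cannot be packed, even with rotations. Hence $V_3=4\sqrt6/9$.*

By compactness, the theorem also holds for countably many cubes. The values $V_1=2$, $V_2$ and $V_3$ all equal $2\,(2/\sqrt{d+3})^d$, which suggests this formula for every $d$. We disprove it for all $d\ge4$ and determine $V_d$ up to an absolute constant factor.

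**Theorem 2.**

*(a) For every $d\ge4$,*
$$V_d\le 3\Big(\frac{2}{\sqrt{d+4.574}}\Big)^d<2\Big(\frac{2}{\sqrt{d+3}}\Big)^d .$$

*(b) For all sufficiently large $d$,*
$$0.199\,\big(2/\sqrt d\big)^d\le V_d\le0.305\,\big(2/\sqrt d\big)^d .$$

The upper bound in Theorem 1 follows from the argument that [1] uses in the plane.

**Lemma 3.** *Two cubes of side $s>2/\sqrt{d+3}$ cannot be packed into the unit ball.*

*Proof.* Suppose a cube of side $s$ does not contain the center in its interior. In coordinates parallel to its edges, its farthest vertex has one coordinate of absolute value at least $s$, and all others of absolute value at least $s/2$. So $s^2(d+3)/4\le1$. Hence any two larger cubes overlap at the center. ∎

Section 2 describes the packing algorithm, and Section 3 explains how its inequalities are checked. Sections 4 and 5 analyze the subroutines and the algorithm. Section 6 proves Theorem 2.

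### 1.1 Related work: geometric packing

The study of critical densities goes back to Moon and Moser [2], who treated squares in a square. We use the following result, from their work and that of Meir and Moser [3]: *cubes of total volume at most $2^{1-d}$ can be packed into the unit cube of dimension $d$.* Applied to the inscribed cube, it gives $V_d\ge2^{1-d}(2/\sqrt d)^d$, and in particular $V_3\ge0.384$. We know of no better earlier bound for $d\ge3$. Theorem 1 raises it to $1.088\ldots$, and Theorem 2 removes the exponential loss.

Critical densities are also known for disks in a square [4] and disks in a disk [5]. Our first step, a greedy division into two groups, is borrowed from Split Packing [4]. Pushing a large item to the top and filling the pockets beside it is an idea from [1].

### 1.2 Related work: finite reductions and computer-assisted proofs

Hougardy [6] packs squares into a small rectangle by treating the largest ones by computer and the others by the Meir–Moser bound. Neuwohner [7] reduces that problem to a bounded, but very large, number of squares. Grouping small cubes into a cube of twice their size is a standard device. What we need is that its total loss, over all rounds, is confined to seven cubes.

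Montanher et al. [8] found the smallest disk containing three rotatable unit squares by interval arithmetic. For Theorem 2(a), we bound the corresponding radius in every dimension by finding spherical caps inside the cubes. The planar form of this idea, with arcs of a small concentric circle, is not ours. We recall it from an online formalization of the three-square result, but cannot give a precise reference.

## 2 A worst-case optimal algorithm

We scale the ball to $\mathcal B=\{x^2+y^2+z^2\le6\}$, so the task is to pack cubes of total volume at most $16$. A cube and its side length have the same name. Let $\mathcal H=\mathcal B\cap\{z\ge0\}$, and call the plane $z=0$ the *floor*. The plane $y=0$ divides $\mathcal H$ into quarter-balls $\mathcal Q_1$ (with $y\ge0$) and $\mathcal Q_2$. We describe positions in $\mathcal Q_2$ by $(x,|y|,z)$.

A list $t_1\ge\dots\ge t_m>0$ is *admissible* if
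$$\sum_{i\le m} t_i^3\le8,\qquad\text{or}\qquad m\ge3\ \text{ and }\ \sum_{i<m}t_i^3+\tfrac12t_m^3\le8 .$$
The subroutine Half-Ball Packing packs every admissible list into $\mathcal H$.

### 2.1 Outline of the algorithm

Take the cubes in order of decreasing size, and add each to the currently lighter of two groups. Let $G$ be the heavier group at the end, $G'$ the other one, and $b$ the smallest cube of $G$. Then $\operatorname{vol}G-b^3\le\operatorname{vol}G'$, so
$$\operatorname{vol}G'\le8,\qquad \operatorname{vol}G-\tfrac12b^3\le8. \tag{1}$$
By (1), one of three cases occurs.

- **(C1)** $G$ is admissible. Each group is packed into one half of $\mathcal B$.
- **(C2)** $G$ consists of two cubes of total volume above $8$. They are placed side by side, reaching slightly below the floor. A smaller half-ball underneath receives $G'$.
- **(C3)** $G$ is a single cube of side above $2$. It is placed as high as possible. Two pockets beside it and a smaller half-ball underneath receive $G'$.

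### 2.2 Subroutines

**Merging.** In dimension $d$, replace the $2^d$ smallest cubes by one cube whose side is twice the largest of them. A packing of the new list yields a packing of the old one.

**Half-Ball Packing.** Three kinds of short lists have their own layouts, given in Section 4.3:

- **(S1)** $m=3$ and $t_1\le1.58$;
- **(S2)** $m=4$, $t_1\ge1.55$ and $t_4>1$;
- **(S3)** $m=5$ and $t_1^3+2t_4^3+2t_5^3>8$.

Consider any other admissible list. If $m>18$, append at most six copies of $t_m$ to make the length congruent to $4$ modulo $7$, and merge until 25 cubes remain. From now on, $m$ is the current length, and $t_i=0$ for $i>m$. Cubes of side $0$ are ignored. If $t_1=2$, it is the only cube and stands centrally on the floor, so assume $t_1<2$.

If $t_1\le\sqrt{8/3}$, put $\lambda=1$ and $u_i=t_i$. Otherwise put
$$\lambda=\big((8-t_1^3)/4\big)^{1/3}<1,\qquad u_1=4^{1/3},\qquad u_i=t_i/\lambda\quad(i\ge2).$$
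Now test the conditions
$$\text{(a) } u_2\le\sqrt2,\qquad \text{(b) } (t_1/2+t_4)^2+2t_4^2\le6,\qquad \text{(c) } (u_3+u_6)^2+2u_6^2\le6 .$$
If all three hold, use Layout A. Otherwise merge once more if $m=25$, and use Layout B.

Both layouts fill $\mathcal Q_1$ using the sides $t_i$, and $\mathcal Q_2$ using the sides $u_i$. They end with a **Shift**. With $q=\sqrt6(1-\lambda)$, the contents of $\mathcal Q_2$ are scaled by $\lambda$ about the origin and moved by $q$ in the negative $y$-direction. The cube $t_1$ is moved by $\min\{q,t_1/2\}$ in the same direction. For $\lambda=1$, nothing changes.

**Layout A.** In $\mathcal Q_1$, the cube $t_1$ occupies $[-t_1/2,t_1/2]\times[0,t_1]^2$. Let $x_0=\max\{t_1/2,t_{22}\}$. Each group below uses the stated position and its images under $x\mapsto-x$ and $y\leftrightarrow z$, where $t$ is the side of the cube being placed.

- $t_4,t_5$: $\ [t_1/2,t_1/2+t]\times[0,t]^2$.
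- $t_{12},\dots,t_{15}$: $\ [x_0,x_0+t]\times[t_4,t_4+t]\times[0,t]$.
- $t_{22},\dots,t_{25}$: $\ [0,t]\times[t_1,t_1+t]\times[0,t]$.

The plane $x=0$ divides $\mathcal Q_2$ into two octants. Each receives a *corner cube* $[0,a]^3$, three *side cubes*, the largest of which has side $b$, and three *edge cubes*. A side cube $t$ occupies $[a,a+t]\times[0,t]^2$, and an edge cube $t$ occupies $[a,a+t]\times[b,b+t]\times[0,t]$. The three cubes of each kind use the three cyclic permutations of the coordinates.

| Octant | Corner cube | Side cubes | Edge cubes |
|---|---|---|---|
| first | $u_3$ | $u_6,u_7,u_8$ | $u_{16},u_{17},u_{18}$ |
| second | $u_2$ | $u_9,u_{10},u_{11}$ | $u_{19},u_{20},u_{21}$ |

**Layout B.** Each quarter receives three rows parallel to the $x$-axis. Each row consists of three cubes with adjacent $x$-intervals, the largest in the middle.

In the *main row*, a cube $t$ has $y,z\in[0,t]$. Let $a$ be the largest cube of this row. In the two *side rows*, a cube $t$ has $(y,z)\in[a,a+t]\times[0,t]$, or the same with $y,z$ exchanged. The middle cube of a side row is centered at $x=0$. The position of a main row along the $x$-axis is specified in Section 4.5.

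| Quarter | Main row | Side rows |
|---|---|---|
| $\mathcal Q_1$ | $(t_4,t_1,t_5)$ | $(t_{15},t_9,t_{16})$, $(t_{17},t_{10},t_{18})$ |
| $\mathcal Q_2$ | $(u_3,u_2,u_6)$ | $(u_{11},u_7,u_{12})$, $(u_{13},u_8,u_{14})$ |

If $m=7$ and the seventh cube does not fit into its side row, it is centered on the $z$-axis with its bottom at height $t_1$.

In both layouts the interiors are disjoint, because the sides are sorted. It remains to show that all cubes lie in $\mathcal B$.

## 3 Proofs based on Hölder's inequality

A cube lies in $\mathcal B$ if the squared norm $Q$ of its farthest vertex is at most $6$. In our layouts, $Q$ is a quadratic form in two or three side lengths $v_i$. Using $2vv'\le rv^2+v'^2/r$ with suitable $r>0$, we first obtain $Q\le\sum\mu_iv_i^2$. We then apply a volume bound $\sum w_iv_i^3\le W$. Hölder's inequality gives
$$Q^3\le \Phi:=W^2\sum_i \frac{\mu_i^3}{w_i^2}.$$
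Thus **$\Phi\le216$ implies $Q\le6$**.

The tables below list $Q$, $\mu$, $w$, $W$ and an upper bound for $\Phi$. Variables are ordered from the largest cube to the smallest. In a volume bound, weight may always be moved from a larger cube to a smaller one.

For example, let $2a^3+6.5b^3\le8$. Then $(a+b)^2+2b^2\le\frac74a^2+\frac{13}3b^2$, and
$$\Phi=64\left(\frac{(7/4)^3}{2^2}+\frac{(13/3)^3}{6.5^2}\right)<210 .$$

## 4 Analysis of subroutines

### 4.1 Merging and Shift

Call a list of $d$-dimensional cubes *$V$-light* if its volume without its $2^d-1$ smallest cubes is at most $V$.

**Lemma 4.** *Merging preserves being $V$-light. For each position $i$ of the new list, the $i$-th largest side does not decrease.*

*Proof.* Let $s$ be the largest merged cube. The new total volume is at most $V+(2^d-1)s^d$, and all cubes of the new list have side at least $s$. This gives the first claim. The second holds because $s$ is replaced by $2s$ and only cubes after it are removed. ∎

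An admissible list with at most six appended copies of its last cube is $8$-light. Put $K=18$ for Layout A and $K=11$ for Layout B. By Lemma 4 and admissibility, $v=t$ satisfies the following.

> **(V)** If $r\le K$ and $v_r>0$, then $\sum_{i<r}v_i^3+\frac12v_r^3\le8$. The factor $\frac12$ may be replaced by $1$ if $r\le2$ or $v_{r+1}>0$.

By the choice of $\lambda$, the list $v=u$ is sorted and satisfies (V) as well.

The extra merge before Layout B creates a cube of side at most $2(8/18)^{1/3}<\sqrt{8/3}$. So it does not change $\lambda$. By Lemma 4, any of (a), (b), (c) that failed before this merge still fails afterwards.

**Lemma 5.** *After the Shift, $t_1$ and the contents of $\mathcal Q_2$ lie in $\mathcal H$, and no overlap arises.*

*Proof.* Let $\lambda<1$. The contents of $\mathcal Q_2$ end up in $\{y\le-q\}$, and they stay in $\mathcal B$ because $\lambda\sqrt6+q=\sqrt6$. The cube $t_1$ is then centered at $x=0$, as Section 4.5 confirms for Layout B. Every other cube of $\mathcal Q_1$ lies in $|x|\ge t_1/2$, in $y\ge t_1$, or in $z\ge t_1$. So moving $t_1$ causes no overlap.

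The moved cube lies in $\mathcal B$ if $\min\{q,t_1/2\}\ge\varphi(t_1)$, where $\varphi(t)=t-\sqrt{6-5t^2/4}$. We have $t/2\ge\varphi(t)$ for $t\le2$. Both $\varphi$ and $q$ are convex functions of $t_1$, and
$$\varphi(\sqrt{8/3})=0,\qquad\varphi(1.9)<0.681,\qquad\varphi(2)=1.$$
The tangent to $q$ at $1.75$ has value $0.3166\ldots$ and slope $2.473\ldots$, so it exceeds $0.02$ at $\sqrt{8/3}$ and $0.687$ at $1.9$. The tangent at $1.9$ has value above $0.83$ and slope above $5$. Thus $q\ge\varphi$ on both $[\sqrt{8/3},1.9]$ and $[1.9,2)$. ∎

### 4.2 Pairs and rows

**Lemma 6.** *Let $a\ge b>0$. Assume $0<\kappa\le\frac32$, or $0<\kappa\le\frac95$ and $3b\ge a$. If*
$$(\kappa+\tfrac14)a^2\le6\qquad\text{and}\qquad(1+\kappa)\Big(\frac{a^3+b^3}2\Big)^{2/3}\le6,$$
*then there are adjacent intervals of lengths $a$ and $b$ such that $x^2+\kappa t^2\le6$ on the interval of length $t$.*

*Proof.* Write $a=M(1+\varepsilon)$ and $b=M(1-\varepsilon)$, and let $\delta=(1+\kappa)M\varepsilon$. Use $[-\delta,a-\delta]$ and $[-\delta-b,-\delta]$. Then
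$$(a-\delta)^2+\kappa a^2=(b+\delta)^2+\kappa b^2=(1+\kappa)M^2(1+\kappa\varepsilon^2),$$
while $(a^3+b^3)/2=M^3(1+3\varepsilon^2)$. So we need $1+\kappa\varepsilon^2\le(1+3\varepsilon^2)^{2/3}$. The right side is concave in $\varepsilon^2$. It therefore suffices to check $\varepsilon^2=1$ in the first case and $\varepsilon^2=\frac14$ in the second, where $4^{2/3}>2.5$ and $1.75^{2/3}>1.45$.

This proves the claim if $\delta\le a/2$. Otherwise replace $\delta$ by $a/2$. The first interval is then valid by assumption, and the second moves toward the origin. ∎

With $\kappa=\frac54$, Lemma 6 gives the following.

> **(P)** Two cubes of side at most $2$ and total volume at most $8.7$ fit into $\mathcal H$. They stand on the floor and are centered at $y=0$.

**Lemma 7.** *Let $\sqrt{8/3}\ge a\ge b\ge c\ge0$ and $3a^2-2ab+3b^2\le8$. Assume $c=0$ or $a^3+2b^3+2c^3\le8$. Then the main row $(b,a,c)$ fits into a quarter-ball.*

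*Proof.* A cube $t$ of the row lies in $\mathcal B$ exactly if its $x$-interval lies in $[-\ell(t),\ell(t)]$, where $\ell(t)=\sqrt{6-2t^2}$. We have $a/2\le\ell(a)$. The quadratic hypothesis gives $(3b-a)/2\le\ell(a)$ and $(3a-b)/2\le\ell(b)$. Hence $a+b\le\ell(a)+\ell(b)$.

If $c>0$, we have the following bounds.

| $Q$ | $\mu$ | $w$ | $W$ | $\Phi\le$ |
|---|---|---|---|---|
| $(a/2+c)^2+2b^2$ | $3/4,\ 2,\ 3/2$ | $1,2,2$ | 8 | 209 |
| $(a/2+b)^2+2c^2$ | $3/4,\ 3/2,\ 2$ | $1,2,2$ | 8 | 209 |

They give $a/2+c\le\ell(b)$ and $a/2+b\le\ell(c)$. Hence $a+b+c\le\ell(b)+\ell(c)$.

If $a/2+b\le\ell(b)$, center $a$ at $x=0$, and all three cubes fit. Otherwise let $b$ start at $-\ell(b)$. Then the center of $a$ is at a positive $x$, the cube $a$ ends at or before $\ell(a)$, and $c$ ends at or before $\ell(c)$. ∎

### 4.3 The short lists

In all three layouts, every cube stands on the floor.

**(S1).** Here $t_3\le3.2^{1/3}<1.474$. Put $(h,\theta)=(0.61,\,0.614)$ if $t_3\le1.33$, and $(h,\theta)=(0.33,\,0.792)$ otherwise. Center $t_3$ at $x=0$, with $y\in[-h-t_3,-h]$. It fits because $(h+t_3)^2+\frac54t_3^2<5.98$.

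Give each $t\in\{t_1,t_2\}$ the $y$-interval $[-(1-\theta)t,\theta t]$. This lies in $y\ge-h$, since $1.58(1-\theta)\le h$. Now apply Lemma 6 with $\kappa=1+\theta^2$.

- In the first case, $\kappa<1.377$, $t_1^3+t_2^3\le8$, and $2.377\cdot4^{2/3}<6$.
- In the second case, $\kappa<1.628$, $3t_2\ge t_1$, $t_1^3+t_2^3<6.824$, and $2.628\cdot3.412^{2/3}<6$.

**(S2).** Pack $t_1,t_2$ by (P). Place $t_3$ and $t_4$ against the two sides of the strip $|y|\le t_1/2$, centered at $x=0$. Since $t_4>1$, we have $t_1^3+2t_3^3\le7.5$. Subtracting $0.64t_1^3\ge0.64\cdot1.55^3$ gives the volume bound in the first row of the next table.

**(S3).** Center $t_1$ on the floor, and place one cube centrally against each of its four vertical faces. Comparing (S3) with admissibility gives $t_2^3\le t_2^3+t_3^3-t_4^3<\frac32t_5^3$. Hence $8\ge t_1^3+t_2^3+\frac52t_5^3\ge t_1^3+\frac83t_2^3$, which is the volume bound in the second row.

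| Case | $Q$ | $\mu$ | $w$ | $W$ | $\Phi\le$ |
|---|---|---|---|---|---|
| (S2) | $(t_1/2+t_3)^2+\frac54t_3^2$ | $0.65,\ 2.875$ | $0.36,\ 2$ | 5.117 | 212 |
| (S3) | $(t_1/2+t_2)^2+\frac54t_2^2$ | $3/4,\ 11/4$ | $1,\ 8/3$ | 8 | 215 |

### 4.4 Layout A

The cube $t_1$ fits because $t_1\le\sqrt{8/3}$, or by Lemma 5. Condition (a) covers $u_2,u_3$, condition (b) covers $t_4,t_5$, and condition (c) covers $u_6,u_7,u_8$.

The next table covers all other cubes, with $W=8$. A row is needed only if its smallest cube has positive side. The weights come from (V), with $r$ the largest index in the row, or $r=18$ if that index exceeds 18.

| Cubes | $Q$ | $\mu$ | $w$ | $\Phi\le$ |
|---|---|---|---|---|
| 9–11 | $(u_2+u_9)^2+2u_9^2$ | $7/4,\ 13/3$ | $2,\ 6.5$ | 210 |
| 12–15, $x_0=t_1/2$ | $(t_1/2+t_{12})^2+(t_4+t_{12})^2+t_{12}^2$ | $3/4,\ 2,\ 9/2$ | $1,\ 3,\ 7.5$ | 188 |
| 12–15, $x_0=t_{22}$ | $(t_{22}+t_{12})^2+(t_4+t_{12})^2+t_{12}^2$ | $2,\ 5,\ 2$ | $4,\ 8,\ 6$ | 172 |
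| 16–18 | $(u_3+u_{16})^2+(u_6+u_{16})^2+u_{16}^2$ | $2,\ 2,\ 5$ | $3,\ 3,\ 9.5$ | 203 |
| 19–21 | $(u_2+u_{19})^2+(u_9+u_{19})^2+u_{19}^2$ | $2,\ 2,\ 5$ | $2,\ 4.5,\ 11.5$ | 214 |
| 22–25 | $(t_1+t_{22})^2+2t_{22}^2$ | $4/3,\ 6$ | $1,\ 17$ | 200 |

### 4.5 Layout B

We first record what the failure of (b) or (c) implies.

**Claim 8.** *If (b) fails, then $t_1<1.6$ and $t_4>1.09$. If (c) fails, then $\lambda=1$ and $t_2^3+\dots+t_6^3>5$. In particular, if $\lambda<1$, then (b) and (c) hold and (a) fails.*

*Proof.* Let (b) fail. Since $t_1\le2$, we have $t_4>1$. If $m=4$, then $t_1<1.55$, because (S2) was excluded. If $m\ge5$, then $t_1^3+3t_4^3\le8$, so $t_1\ge1.6$ would give $0.3t_1^3+3t_4^3\le5.133$. With $\mu=(7/12,15/4)$ we would get $\Phi\le213$, and (b) would hold. So $t_1<1.6$. Now $(0.8+1.09)^2+2\cdot1.09^2<6$ forces $t_4>1.09$.

Let (c) fail. Then $2u_3^2+4u_6^2>6$, and the power mean inequality gives $u_3^3+2u_6^3>3$. As $u_3\ge u_6$, it follows that $2u_3^3+3u_6^3>5$ and $2u_3^3+\frac52u_6^3>4.5$. The first inequality gives the claimed volume. By (V), the second gives $u_1^3<4$, so $\lambda=1$. ∎

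**The main row of $\mathcal Q_2$.** We check the hypotheses of Lemma 7. By (V), $u_2^3\le4$, so $u_2<\sqrt{8/3}$.

Next, $u_2^3+\frac12u_3^3\le4.06$. For $m\ne3$, (V) even gives the bound $4$. For $m=3$, we have $u_1>1.58$ because (S1) was excluded, and (V) gives the bound $8-1.58^3$. By Hölder's inequality,
$$3u_2^2-2u_2u_3+3u_3^2\le3u_2^2+u_3^2\le(31\cdot4.06^2)^{1/3}<8 .$$
Finally, if $u_6>0$, then $u_2^3+2u_3^3+2u_6^3\le u_1^3+\dots+u_5^3\le8$.

**The main row of $\mathcal Q_1$.** If (b) holds, place $t_1,t_4,t_5$ as in Layout A. This includes every case with $\lambda<1$.

Otherwise we use Lemma 7 and Claim 8. The condition $t_1^3+2t_4^3+2t_5^3\le8$ follows from (V) for $m\ge6$, and from the exclusion of (S3) for $m=5$. It remains to bound $P(t_1,t_4)$, where $P(a,b)=3a^2-2ab+3b^2$.

If $t_1\le\sqrt2$, then $P\le4t_1^2\le8$. In the remaining range, $P$ increases in both variables. We have $t_1^3+\frac52t_4^3\le8$. If $t_1\ge1.55$, then $m\ge5$, and so $t_1^3+3t_4^3\le8$. This gives:

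| Range of $t_1$ | $t_4\le$ | $P\le$ |
|---|---|---|
| $[1.41,\ 1.5]$ | 1.28 | 7.83 |
| $[1.5,\ 1.55]$ | 1.23 | 7.94 |
| $[1.55,\ 1.6]$ | 1.13 | 7.90 |

**The cubes $u_7,u_8$.** They fit if $Q_7:=(u_2+u_7)^2+\frac54u_7^2\le6$. Let $Q_7':=(t_1+t_7)^2+\frac12t_7^2$, which is the squared norm for the alternative position on top.

| Case | $Q$ | $\mu$ | $w$ | $W$ | $\Phi\le$ |
|---|---|---|---|---|---|
| $m\ge8$ | $Q_7$ | $1.8,\ 3.5$ | $2,\ 5$ | 8 | 204 |
| $m=7$, $\lambda<1$ | $Q_7$ | $1.8,\ 3.5$ | $1,\ 4.5$ | 4 | 128 |
| $m=7$, $\lambda=1$ | $(Q_7+Q_7')/2$ | $7/8,\ 7/8,\ 77/24$ | $1,\ 1,\ 4.5$ | 8 | 191 |

In the last case, at least one of the two positions is feasible.

**The remaining cubes.** It suffices to prove, for $v=t$ and for $v=u$, that
$$Q_9:=(v_1+v_9)^2+\tfrac54v_9^2\le6\qquad\text{if }v_9>0,$$
$$Q_{11}:=(v_1+v_{11})^2+(v_7/2+v_{11})^2+v_{11}^2\le6\qquad\text{if }v_{11}>0.$$
We use $\mu=(1.4,\ 4.75)$ for $Q_9$ and $\mu=(1.4,\ 0.75,\ 6)$ for $Q_{11}$.

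For $r\in\{9,11\}$, let $T=\sum_{7\le i<r}v_i^3+\frac12v_r^3$. By (V) and Claim 8, one of the following four volume bounds holds.

| Situation | Volume bound | $w$ for $Q_9$ | $\Phi\le$ | $w$ for $Q_{11}$ | $\Phi\le$ |
|---|---|---|---|---|---|
| (a) fails, $v=u$ | $v_1^3+4v_7^3+T\le5.172$ | $1,\ 6.5$ | 142 | $1,\ 1,\ 7.5$ | 188 |
| $\lambda<1$, $v=t$ | $v_1^3+3.41(4v_7^3+T)\le8$ | $1,\ 22$ | 190 | $1,\ 3,\ 25$ | 201 |
| (b) fails | $v_1^3+2v_7^3+T\le4.115$ | $1,\ 4.5$ | 137 | $1,\ 1,\ 5.5$ | 175 |
| (c) fails | $v_1^3+T\le3$ | $1,\ 2.5$ | 180 | $1,\ 1,\ 3.5$ | 188 |

The first row uses $u_2^3>2\sqrt2$, and the third uses $t_2,t_3,t_4>1.09$. For the second row, $u_1^3=4$ and $u_2^3>2\sqrt2$ give
$$4t_7^3+T\le(4-2\sqrt2)\lambda^3=\frac{8-t_1^3}{2+\sqrt2}.$$

This completes the analysis of Half-Ball Packing.

**Lemma 9.** *Every admissible list can be packed into $\mathcal H$.*

## 5 Analysis of the main algorithm

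For $0\le p<\sqrt6$ and $\nu=1-p/\sqrt6$, the cap $\mathcal B\cap\{z\le-p\}$ contains a copy of $\nu\mathcal H$. By Lemma 9, it holds every list that becomes admissible when scaled by $1/\nu$.

### 5.1 Analysis of (C1)

Both groups are admissible, so Lemma 9 applies to each.

### 5.2 Analysis of (C2)

Let $G=\{a,b\}$ with $a\ge b$ and $a^3+b^3=8(1+\xi)$. By (1), $b^3\ge16\xi$ and $a^3\le8(1-\xi)$. Hence $0<\xi\le\frac13$.

Put $\nu=(1-\xi)^{1/3}$ and $p=\sqrt6(1-\nu)$. Since $\operatorname{vol}G'\le8\nu^3$, the group $G'$ fits below $z=-p$. Moreover $a\le2\nu$, so
$$\frac pa\ge\frac{\sqrt6}2\big((1-\xi)^{-1/3}-1\big)\ge\eta:=0.408\,\xi+0.272\,\xi^2 .$$

Give each $t\in\{a,b\}$ the intervals $|y|\le t/2$ and $-\eta t\le z\le(1-\eta)t$. Both cubes then lie above $z=-p$. We apply Lemma 6 with $\kappa=\frac14+(1-\eta)^2\le\frac54$. Its first condition holds because $a\le2$. Using $\eta\le\xi/2$ and Taylor's formula, we get
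$$1+\kappa\le2.25-0.81\xi-0.29\xi^2,\qquad \Big(\frac{a^3+b^3}2\Big)^{2/3}\le2.52\Big(1+\frac{2\xi}3-\frac{\xi^2}{11}\Big).$$
The product is at most $2.52\,(2.25+0.69\xi-1.03\xi^2)<5.97$. So both cubes fit.

### 5.3 Analysis of (C3)

Let $G=\{s\}$ with $s=2+\varepsilon\le2.52$. Put $p=s-\sqrt{6-s^2/2}$ and place $s$ at $[-s/2,s/2]^2\times[-p,s-p]$.

The function $p(s)$ is convex, with $p(2)=0$ and $p(2.52)<0.8393$. Hence $\nu=1-p/\sqrt6\ge1-0.66\varepsilon$, and
$$\operatorname{vol}G'-8\nu^3\le16-(2+\varepsilon)^3-8(1-0.66\varepsilon)^3\le3.84\varepsilon-15.77\varepsilon^2<\tfrac14 .$$

Let $p'=\min\{p,\frac12\}$. We use two unit cubes as pockets, given by
$$s/2\le|x|\le s/2+1,\qquad |y|\le\tfrac12,\qquad -p'\le z\le1-p'.$$
They lie in $\mathcal B$. For $s\le2.3$, we have $2.15^2+\frac14+1<6$. For $s\ge2.3$, we have $p'>0.46$ and $2.26^2+\frac14+0.54^2<6$.

Remove cubes of side at most $1$ from $G'$, one at a time, until the removed volume reaches $\frac14$ or no such cube is left. The last removed cube goes into one pocket. The others have volume below $\frac14$, so they fit into the second pocket by the result quoted in Section 1.1.

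If the removed volume is at least $\frac14$, the rest has volume at most $8\nu^3$ and fits into the cap $z\le-p$. Otherwise all remaining cubes have side above $1$, and we distinguish by their number.

- **At least three cubes.** Half the volume of the smallest exceeds $\frac14$. So the list is admissible after scaling by $1/\nu$.
- **Two cubes.** Then $s^3<14$, so $\varepsilon<0.411$ and $\nu^3>0.38$. The pair has volume at most $8\nu^3+\frac14<8.7\nu^3$, and each cube has volume below $8\nu^3$. So (P) applies after scaling.
- **One cube $b$.** Lemma 6 with $\kappa=\frac12$ stacks $s$ above $b$ on the $z$-axis inside $\mathcal B$. In that stack, $s$ is no higher than in our placement. So $b$ lies in the cap $z\le-p$.

Thus every set of total volume at most $16$ fits into $\mathcal B$. Since $16/6^{3/2}=4\sqrt6/9$, this and Lemma 3 prove Theorem 1. ∎

## 6 Higher dimensions

Let $f(t)=t+t^2$ and $F(x)=\sum_jf(|x_j|)$. In coordinates parallel to its edges, a cube of side $\sigma\le1$ with center $x$ has a farthest vertex of squared norm
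$$\frac{d\sigma^2}4+\sigma\|x\|_1+\|x\|_2^2\le\frac{d\sigma^2}4+F(x), \tag{2}$$
with equality for $\sigma=1$.

### 6.1 Three cubes are worse than two

**Lemma 10.** *If three arbitrarily rotated unit cubes are packed into a ball of radius $R$ in $\mathbb R^d$, then $4R^2>d+4.574$.*

*Proof.* Suppose not, and let $\rho=0.361$. We show that the interior of each cube contains a closed cap of angular radius $60^\circ$ on the concentric sphere of radius $\rho$. Among any three vectors, two form an angle of at most $120^\circ$. So two of the caps meet, a contradiction.

Fix a cube, and choose coordinates parallel to its edges in which its center $c$ is nonnegative. By (2), $F(c)\le1.1435$. As $f(0.6805)>1.1435$, every $c_i$ is below $\frac12+\frac\rho2$. Call $i$ *active* if $c_i\ge\frac12-\frac{\sqrt3}2\rho$. For active $i$, write
$$c_i=\tfrac12+\rho\cos(\gamma_i+60^\circ),\qquad 0<\gamma_i\le90^\circ .$$

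We claim that $\sum\cos^2\gamma_i<1$. Suppose otherwise. Then there are $k\ge2$ active indices. Let $S$ be the sum of the active $c_i$.

If $k=2$, the two angles sum to at most $90^\circ$. The sum formula for cosines gives $S\ge1-2\rho\sin15^\circ>0.81313$. Hence $F(c)\ge S+S^2/2>1.1437$.

If $k\ge3$, use $\cos\gamma\ge\cos^2\gamma$ and $1-\sin\gamma\ge\frac12\cos^2\gamma$. They give $c_i\ge0.1873+0.3368\cos^2\gamma_i$, so $S\ge0.1873k+0.3368$. For $k=3$, we get $F(c)\ge S+S^2/3>1.16$. For $k\ge4$, we get $F(c)\ge S+4\cdot0.1873^2>1.2$. Each case contradicts $F(c)\le1.1435$, which proves the claim.

Hence there is a nonnegative unit vector $w$ with $w_i>\cos\gamma_i$ for all active $i$. Let $x$ have norm $\rho$ and lie within $60^\circ$ of $w$. Its angle with the $i$-th axis is below $\gamma_i+60^\circ$ if $i$ is active, and at most $150^\circ$ otherwise. In both cases $x_i>c_i-\frac12$. Also $x_i\le\rho<c_i+\frac12$. So $x$ is an interior point of the cube. ∎

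Lemma 10 gives the first inequality of Theorem 2(a). The second is equivalent to
$$\big(1+1.574/(d+3)\big)^{d/2}>\tfrac32 .$$
The left side increases with $d$, and for $d=4$ it equals $1.50027\ldots$ The upper bound in Theorem 2(b) follows as well, since $3e^{-2.287}<0.305$.

### 6.2 Placing the largest cubes

Define $C_1=0$ and, for $n\ge2$,
$$p_n=(2-C_{n-1})/4,\qquad C_n=C_{n-1}+f(p_n)=f(1-p_n).$$
Let $c_n=ne^{-2C_n}$ for $n\le7$, and $c_n=c_7$ for $n>7$. The values $c_1,\dots,c_7$ decrease. They are approximately
$$1,\quad0.4463,\quad0.2947,\quad0.2364,\quad0.2112,\quad0.2012,\quad0.1995 .$$

**Lemma 11.** *Let $v_1,\dots,v_n>0$ have sum at most $c_n$. Then there are points $x_1,\dots,x_n\in[-1,1]^n$ with pairwise $\ell_\infty$-distance at least $1$ and $F(x_i)\le\frac12\ln(1/v_i)$.*

*Proof.* For $n=1$, take the origin. For $n\ge2$, let $v_n\le c_n/n$ be the smallest number, and put $g(p)=e^{-2f(1-p)}$. Choose $p=0$ if $v_n\le g(0)=e^{-4}$. Otherwise choose $p\in(0,\frac12]$ with $g(p)=v_n$.

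Let $x_n=(0,\dots,0,1-p)$. The other points get last coordinate $-p$. Their first $n-1$ coordinates come from induction, applied to the numbers $v_ie^{2f(p)}$. For $p=0$, this is possible because $c_n\le c_{n-1}$. For $p>0$, it is possible if
$$\psi(p):=g(p)+c_{n-1}e^{-2f(p)}\ge c_n .$$

Let $n\le7$. Then $p\le p_n$ and $\psi(p_n)=c_n$. We have $\psi'(p)\le0$ exactly if
$$c_{n-1}e^{4-8p}\,\frac{1+2p}{3-2p}\ge1 .$$
This expression decreases on $[0,\frac12]$, and at $p_n$ it equals $(n-1)(1+2p_n)/(3-2p_n)$. That is at least $1$: use $p_2=\frac12$, $p_3=\frac5{16}$, and $n-1\ge3$ for $n\ge4$. So $\psi(p)\ge\psi(p_n)=c_n$.

Let $n\ge8$. Then $g(p)<0.025$, so $p<0.055$. Hence
$$c_7\big(1-e^{-2f(p)}\big)\le0.422p\le0.0183+0.106p\le g(p),$$
which is the required inequality. ∎

### 6.3 Placing all cubes

Scale the ball to radius $\sqrt d/2$, so that the inscribed cube has volume $1$. Fix $c<c_7$. We show that for large $d$, every set of total volume at most $c$ fits. This gives the lower bound in Theorem 2(b).

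Let $K=100\cdot2^d$. After padding with cubes of side $0$ and merging, Lemma 4 gives a $c$-light list $s_1\ge s_2\ge\dots$ of length $K+2^d-1$. So $s_k\le k^{-1/d}$ for $k\le K$. The last $2^d-1$ cubes fit together into one *block* of side $100^{-1/d}$.

**The first 100 cubes.** Apply Lemma 11 to the nonzero numbers among $(c_7/c)s_k^d$, $k\le100$. This gives centers that use only the first 100 coordinates, with
$$F(x_k)\le\min\Big\{200,\ \tfrac12\ln(1/s_k^d)-\tfrac12\ln(c_7/c)\Big\}.$$
The cubes do not overlap, since their sides are at most $1$. The function $d(1-v^{2/d})/4$ decreases in $v$, and it converges to $\frac12\ln(1/v)$ uniformly on compact subsets of $(0,1]$. So by (2), these cubes lie in the ball once $d$ is large.

**The other cubes.** Enlarge cube $k$, for $100<k\le K$, to side $\sigma=k^{-1/d}$. For large $d$ we have $\sigma\ge0.49$. Write
$$\tau=\ln(1/\sigma)\le\frac{1-\sigma^2}{2\sigma}.$$

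We use the $D=d-101$ coordinates $101,\dots,d-1$ for a grid. For $g\ge\sigma$ and $z\in\{0,\pm1\}^D$, place the center at $\frac{g+\sigma}2z$. Cubes with the same $g$ and different $z$ do not overlap. If $z$ has $J$ nonzero entries, the cube lies in the ball when
$$J(g+\sigma)(g+3\sigma)\le d(1-\sigma^2). \tag{3}$$

We assign vectors $z$ in order of increasing $k$. So it suffices that at least $k$ vectors with $J$ nonzero entries exist. By the standard binomial estimate [9, Ch. 10], their number is
$$\binom DJ2^J\ge\frac{e^{J\beta(J/D)}}{\sqrt{8J}},\qquad \beta(\alpha)=\ln\frac2\alpha+\frac{1-\alpha}\alpha\ln\frac1{1-\alpha}.$$
The function $\beta$ decreases, with $\beta(0.083)>4.1$ and $\beta(0.232)>3.02$.

*Case $\sigma\ge0.72$.* Take $g=1$ and $J=\lfloor\tau d/4\rfloor$, which is at least $1$ since $\ln k>4$. Inequality (3) follows from $(1+\sigma)(1+3\sigma)\le8\sigma$. We have $k<e^{4J+4}$, and $J/D\le0.083$ for large $d$. For $J\ge100$, the number of vectors is at least $e^{4.1J}/\sqrt{8J}\ge e^{4J+4}$. For $J<100$, it is at least $2D$, which suffices for large $d$. As $z\ne0$, these cubes avoid the first 100.

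*The block.* The same calculation with $J=1$ shows that the block fits with center $-\frac{1+\sigma}2e_d$, where $\sigma=100^{-1/d}$. It lies in the half-space $x_d\le-\frac12$, which no other cube enters.

*Case $\sigma<0.72$.* Take $g=0.72$ and $J=\lfloor\tau d/3\rfloor$. Move the cube to $x_d\in[\frac12,\frac12+\sigma]$, which separates it from all cubes placed before this case and adds at most $8$ to the left side of (3). On $[0.49,0.72]$ we have $(g+\sigma)(g+3\sigma)\le5.8\sigma$. So the left side of (3) is at most $\frac{29}{30}d(1-\sigma^2)+8$, which is small enough for large $d$. Finally, for large $d$ we have $d/10\le J\le0.232D$. So the number of vectors is at least $e^{3.02J}/\sqrt{8J}\ge e^{3J+3}>k$.

This completes the proof of Theorem 2. ∎

## 7 Conclusion and future directions

The critical density for packing cubes into a three-dimensional ball is $\sqrt6/(3\pi)$. Together with the planar theorem of [1], our results show that two equal cubes are the worst case precisely when $d\le3$. They also show that $V_d=\Theta\big((2/\sqrt d)^d\big)$.

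We have not determined $V_d$ exactly for any $d\ge4$, and the two constants in Theorem 2(b) differ by a factor of about $1.53$. The lower constant comes from seven equal cubes in the construction of Lemma 11. Whether those seven cubes admit a better packing, with or without rotations, is a natural next question. Merging works for any container, so it may also help with other shapes and with cubes of bounded size.
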